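\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\De{\Delta}
\newcommand\Ga{\Gamma}
\newcommand\BC{\mathbb C}
\newcommand\BR{\mathbb R}
\newcommand\Iv{\mathcal I_v}
\newcommand\Inv{\mathcal I_{nv}}
\newcommand\bfa{\mathbf a}
\newcommand\bfb{\mathbf b}
\newcommand\bfu{\mathbf u}
\newcommand\bfv{\mathbf v}
\newcommand\bfw{\mathbf w}
\newcommand\bfy{\mathbf y}
\newcommand\bfz{\mathbf z}
\newcommand\bfo{\mathbf 0}
\newcommand\inv{^{-1}}

\begin{document}
\title[Euler's equation and Milnor fibrations of mixed functions]
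{On Euler's equation, Milnor fibrations and the $a_f$-condition for mixed functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oka proved that a strongly non-degenerate, locally tame mixed polynomial has equivalent tubular and spherical Milnor fibrations and satisfies Thom's $a_f$-condition. We deduce these theorems from an elementary approximate form of Euler's identity. The proof applies to convergent series, and it shows that the fibration theorems hold without local tameness.
\end{abstract}
\maketitle

\section{Preliminary}
Throughout, $f(\bfz)=\sum c_{\nu\mu}\bfz^\nu\bar\bfz^\mu$ is a mixed function with $f(\bfo)=0$ and $f\not\equiv0$, and $V=f\inv(0)$. The series converges absolutely on an open polydisc $U\subset\BC^n$ centered at $\bfo$; for a polynomial, $U=\BC^n$. We write $B_r$ and $S_r$ for the closed ball and the sphere of radius $r$, and $\Re(\bfv,\bfw)$ for the Euclidean inner product. Products and exponentials of vectors are taken coordinatewise, so that $\bfw\bfz=(w_1z_1,\dots,w_nz_n)$, while $\nu\cdot\bfw=\sum\nu_jw_j$.

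For $I\subset\{1,\dots,n\}$, let $\BC^I$ be the subspace where $z_j=0$ for $j\notin I$, let $\BC^{*I}$ be its subset where $z_j\ne0$ for $j\in I$, and let $\bfz_I$ be the projection of $\bfz$ to $\BC^I$. We write $I\in\Iv$ if $f$ vanishes identically on $\BC^I$, and $I\in\Inv$ otherwise. In particular $\BC^{*\emptyset}=\{\bfo\}$ and $\emptyset\in\Iv$.

\subsection{The logarithmic differential}
In place of gradient vectors we use the $\BR$-linear map $L_{\bfz}:\BC^n\to\BC$ and the majorant $N$ given by
\begin{align*}
L_{\bfz}(\bfw)&:=df_{\bfz}(\bfw\bfz)=\sum c_{\nu\mu}\,(\nu\cdot\bfw+\mu\cdot\bar\bfw)\,\bfz^\nu\bar\bfz^\mu,\\
N(\bfz)&:=\sum|\nu+\mu|\,|c_{\nu\mu}\bfz^\nu\bar\bfz^\mu|,
\end{align*}
where $|\nu+\mu|$ is the total degree. The function $N$ is continuous on $U$, and
\begin{equation}\label{upper}
|f(\bfz)|\le N(\bfz),\qquad |L_{\bfz}(\bfw)|\le N(\bfz)\|\bfw\|.
\end{equation}
For $\bfz\in U\cap\BC^{*I}$, we have $N(\bfz)>0$ exactly when $I\in\Inv$.

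\subsection{Strong non-degeneracy and local tameness}
Put $A=\{\nu+\mu\mid c_{\nu\mu}\neq0\}$ and let $\Ga_+(f)$ be the convex hull of $A+\BR_{\ge0}^n$. For a weight $P=(p_1,\dots,p_n)\in\BR^n_{\ge0}$, let $d(P)$ be the minimum of $P\cdot\xi$ on $\Ga_+(f)$, let $\De(P)$ be the face on which it is attained, and put $I(P)=\{j\mid p_j=0\}$. The face determines $I(P)$, and it is compact if and only if $I(P)=\emptyset$. The face function $f_P$ is the sum of the terms of $f$ with $\nu+\mu\in\De(P)$. We denote its logarithmic differential and its majorant by $L^P_{\bfz}$ and $N^P$. Euler's identity reads
\begin{equation}\label{euler}
L^P_{\bfz}(P)=d(P)f_P(\bfz).
\end{equation}

Following Oka \cite{OkaMix,OkaAf}, we call $f$ \emph{strongly non-degenerate} if $f_P$ is a submersion on $\BC^{*n}$ whenever $I(P)=\emptyset$. We call $f$ \emph{locally tame} if there is $r_{nc}>0$ with the following property: whenever $\emptyset\ne I=I(P)\in\Iv$, the function $f_P$ is a submersion in the variables $(z_j)_{j\notin I}$ at each $\bfb\in U\cap\BC^{*n}$ with $\|\bfb_I\|\le r_{nc}$. Oka's definitions contain some further clauses, which we do not need. The two conditions have a common form.

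\begin{Definition}
Let $I\in\Iv$ and $\bfa\in U\cap\BC^{*I}$. We call $\bfa$ a \emph{tame point} if $L^P_{\bfb}(\BC^{I^c})=\BC$ for all $P$ with $I(P)=I$ and all $\bfb\in U\cap\BC^{*n}$ with $\bfb_I=\bfa$.
\end{Definition}

Multiplication by $\bfb$ is an automorphism of $\BC^{I^c}$. So strong non-degeneracy makes $\bfo$ a tame point, and local tameness does the same for the points $\bfa\in U\cap\BC^{*I}$, $I\in\Iv$, with $0<\|\bfa\|\le r_{nc}$.

\section{Milnor fibration}
Oka constructed the tubular and spherical fibrations of a strongly non-degenerate $f$, and proved their equivalence, first for convenient or super strongly non-degenerate $f$ \cite{OkaMix} and then for locally tame $f$ (Theorems 9 and 10 of \cite{OkaAf}). His proof applies the Curve Selection Lemma separately to each smoothness and transversality statement, and it takes the spherical part from \cite{OkaMix}. Local tameness remains a hypothesis in later work such as \cite{EO,OkaII,Inaba}. The general equivalence theorem of Cisneros-Molina and Menegon \cite{CM} can be applied only after such transversality statements have been checked.

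We assume strong non-degeneracy alone. Our model is a radially and polar weighted homogeneous polynomial, whose fibrations come from group actions \cite{RSV,OkaPolar}. The generators of these actions solve $df(X)=f$ and $df(Y)=if$. We solve the same two equations for $f$, with bounds, and read every transversality statement from the solutions. Apart from elementary facts, this section uses only Ehresmann's theorem \cite[\S3]{Lamotke}: a proper smooth map which is a submersion, and whose restriction to the boundary is a submersion, is a locally trivial fibration.

\subsection{An approximate Euler identity}
The first lemma is a version of the familiar description of the limit points of a torus orbit by faces of a polytope (cf.\ \cite[Chapter 5]{GKZ}). It does for sequences what taking leading terms does for arcs in \cite{OkaAf}.

\begin{Lemma}\label{limit}
Let $\bfz_k\to\bfa\in U\cap\BC^{*I}$, where $I\in\Iv$ and $N(\bfz_k)>0$. After passing to a subsequence, there are a weight $P$ with $I(P)=I$ and a point $\bfb\in U\cap\BC^{*n}$ with $\bfb_I=\bfa$ such that
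\[
\frac{L_{\bfz_k}}{N(\bfz_k)}\to\frac{L^P_{\bfb}}{N^P(\bfb)},\qquad
\zeta_k:=\frac{f(\bfz_k)-L_{\bfz_k}(P)}{N(\bfz_k)}\to0 .
\]
\end{Lemma}

\begin{proof}
Since $f/N$ and $L/N$ are continuous where $N>0$, we may move $\bfz_k$ slightly and assume $\bfz_k\in\BC^{*n}$. Choose a finite set $A_0\subset A$ with $A\subset A_0+\mathbb Z_{\ge0}^n$ (Dickson's lemma; for a polynomial take $A_0=A$). Let $G$ consist of the standard basis vectors of $\BR^n$ and the differences of elements of $A_0$. Put $\bfu_k=(-\log|z_{k,j}|)_j$. Pass to a subsequence along which each $z_{k,j}/|z_{k,j}|$ converges and each $\bfu_k\cdot\ga$, $\ga\in G$, has a limit in $[-\infty,\infty]$.

Let $H$ be the span of those $\ga$ for which this limit is finite, and let $P_k$ be the orthogonal projection of $\bfu_k$ to $H^\perp$. The other component $\bfu_k-P_k\in H$ converges. Hence $\bfb_k:=e^{P_k}\bfz_k$ tends to a point $\bfb\in\BC^{*n}$, and each sequence $P_k\cdot\ga$, $\ga\in G$, is identically zero or tends to $\pm\infty$. In particular $p_{k,j}=0$ for $j\in I$ and $p_{k,j}\to+\infty$ for $j\notin I$. Thus $\bfb_I=\bfa$ and $e^{-P_m}\bfb\to\bfa$ as $m\to\infty$. Replacing every $P_k$ by $P_k-P_m$ for one large $m$, we get $\bfb\in U$.

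Discard finitely many terms, so that the sign of each $P_k\cdot\ga$ is independent of $k$. Then $P_k$ is a weight with $I(P_k)=I$, and a single $\be\in A_0$ satisfies $d(P_k)=P_k\cdot\be$ for all $k$. This number is positive because $I\in\Iv$. Put $P=P_1/d(P_1)$, so that $d(P)=1$.

For $\al\in A$, the vector $\al-\be$ is a sum of elements $\ga\in G$ with $P_k\cdot\ga\ge0$. So $P_k\cdot(\al-\be)$ is identically zero if $\al\in\De(P)$, and otherwise it is positive and tends to $+\infty$. Now
\[
e^{d(P_k)}\,\bfz_k^\nu\bar\bfz_k^\mu=e^{-P_k\cdot(\nu+\mu-\be)}\,\bfb_k^\nu\bar\bfb_k^\mu .
\]
As $\bfb_k\to\bfb\in U$, dominated convergence gives
\[
e^{d(P_k)}\bigl(f(\bfz_k),\,L_{\bfz_k},\,N(\bfz_k)\bigr)\to\bigl(f_P(\bfb),\,L^P_{\bfb},\,N^P(\bfb)\bigr).
\]
Both assertions follow, since $N^P(\bfb)>0$ and $L^P_{\bfb}(P)=f_P(\bfb)$ by \eqref{euler}.
\end{proof}

\begin{Lemma}\label{key}
Let $\bfa\in\BC^{*I}$ be a tame point. There is $C>0$ such that the following hold for all $\bfz$ near $\bfa$.
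\begin{enumerate}
\item For each $\zeta\in\BC$, the equation $L_{\bfz}(\bfw)=N(\bfz)\zeta$ has a solution $\bfw\in\BC^{I^c}$ with $\|\bfw\|\le C|\zeta|$.
\item The equation $L_{\bfz}(\bfw)=f(\bfz)$ has a solution with $\Re w_j\ge1/C$ for all $j\notin I$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Otherwise there are points $\bfz_k\to\bfa$ at which (1) or (2) fails with $C=k$. By \eqref{upper} both are trivial where $N=0$, so $N(\bfz_k)>0$ and Lemma \ref{limit} applies. The restrictions of $L_{\bfz_k}/N(\bfz_k)$ to $\BC^{I^c}$ converge to a surjection. For large $k$ they therefore have linear right inverses $R_k$ of bounded norm. Then $R_k\zeta$ solves the first equation, and $P+R_k\zeta_k$ solves the second and tends to $P$. So (1) and (2) hold at $\bfz_k$ with a constant independent of $k$, a contradiction.
\end{proof}

\subsection{Smoothness of the nearby fibers}
\emph{From now on $f$ is strongly non-degenerate.} Fix a constant $C$ and an open ball $B\subset U$ centered at $\bfo$ on which Lemma \ref{key} holds for $\bfa=\bfo$, $I=\emptyset$. Fix $r_0>0$ with $B_{r_0}\subset B$. At each $\bfz\in B$, part (2) provides a vector $\bfv=\bfw\bfz$ such that
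\begin{equation}\label{outward}
df_{\bfz}(\bfv)=f(\bfz),\qquad \Re(\bfv,\bfz)=\sum_j\Re w_j\,|z_j|^2\ge\|\bfz\|^2/C.
\end{equation}

\begin{Corollary}\label{smooth}
If $J\in\Inv$ and $\bfz\in B\cap\BC^{*J}$, then $df_{\bfz}(\BC^J)=\BC$. In particular $f$ is a submersion on $B\setminus V$. Moreover $V\cap\BC^{*J}\cap B$ is smooth and transverse to the spheres $S_r$.
\end{Corollary}

\begin{proof}
Here $N(\bfz)>0$, and $\bfw\bfz\in\BC^J$ for every $\bfw$, so Lemma \ref{key}\,(1) gives the surjectivity. If $f(\bfz)=0$, the vector in \eqref{outward} is tangent to $V\cap\BC^{*J}$ and not to the sphere.
\end{proof}

\subsection{Hamm--L\^e type lemma}
For holomorphic functions the next statement is due to Hamm and L\^e \cite{HL}, and for locally tame $f$ it is Lemma 7 of \cite{OkaAf}. We obtain it by subtracting two solutions of $df(\bfv)=f$.

\begin{Lemma}\label{HL}
For each $r_1\in(0,r_0]$ there is $\de(r_1)>0$ such that $f\inv(\eta)$ is transverse to $S_r$ whenever $0<|\eta|\le\de(r_1)$ and $r_1\le r\le r_0$.
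\end{Lemma}

\begin{proof}
Otherwise there are points $\bfz_k\in B_{r_0}\setminus V$ tending to some $\bfa\in V$, $\bfa\ne\bfo$, with $\bfz_k$ orthogonal to $\ker df_{\bfz_k}$. Along a subsequence, there is $P\in\BR^n$ with
\[
P\bfa=\bfo,\qquad f(\bfz_k)-L_{\bfz_k}(P)=o(N(\bfz_k)).
\]
Indeed, take $P=\bfo$ if $N(\bfa)>0$, and use Lemma \ref{limit} if $N(\bfa)=0$. Lemma \ref{key}\,(1), which holds on all of $B$, corrects $P$ to vectors $\bfw_k\to P$ with $df_{\bfz_k}(\bfw_k\bfz_k)=f(\bfz_k)$. Let $\bfv_k$ satisfy \eqref{outward} at $\bfz_k$. Then $\bfv_k-\bfw_k\bfz_k\in\ker df_{\bfz_k}$, so
\[
\|\bfz_k\|^2/C\le\Re(\bfv_k,\bfz_k)=\Re(\bfw_k\bfz_k,\bfz_k)\to\Re(P\bfa,\bfa)=0 .
\]
This contradicts $\bfa\ne\bfo$.
\end{proof}

\subsection{Tubular Milnor fibration}
Write $D(\de)^*=\{0<|\eta|\le\de\}$ and $S^1_\de=\{|\eta|=\de\}$, and put
\[
E(r,\de)^*=B_r\cap f\inv(D(\de)^*),\qquad \partial E(r,\de)^*=B_r\cap f\inv(S^1_\de).
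\]

\begin{Theorem}\label{tube}
Let $f$ be a strongly non-degenerate mixed function, and let $0<r\le r_0$ and $0<\de\le\de(r)$. Then
\[
f:E(r,\de)^*\to D(\de)^*\quad\text{and}\quad f:\partial E(r,\de)^*\to S^1_\de
\]
are locally trivial fibrations. Their isomorphism classes are the same for all such $r$ and $\de$.
\end{Theorem}

\begin{proof}
Let $R$ be the radius of $B$. The map $\Phi(\bfz,r)=(f(\bfz),r)$ from the manifold with boundary $\{(\bfz,r)\mid \|\bfz\|\le r,\ 0<r<R\}$ to $\BC\times(0,R)$ is proper. So the set $\Omega$ of common regular values of $\Phi$ and of its restriction to the boundary is open, and $\Phi$ is a fibration over $\Omega$ by Ehresmann's theorem. By Corollary \ref{smooth} and Lemma \ref{HL},
\[
\Omega\supset D(\de(r_1))^*\times[r_1,r_0]\qquad(0<r_1\le r_0).
\]
Our two maps are the restrictions of $\Phi$ over $D(\de)^*\times\{r\}$ and $S^1_\de\times\{r\}$.

We can pass from one pair $(r,\de)$ to another within $\Omega$ by shrinking $\de$, moving $r$, and enlarging $\de$. The corresponding maps $D(1)^*\to\Omega$, $\eta\mapsto(\de\eta,r)$, are thus homotopic, and they induce isomorphic fibrations.
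\end{proof}

\subsection{Spherical Milnor fibration}
Put $K=V\cap S_r$. The passage from vector fields to fibrations below, including the inflation of the tube, is Milnor's \cite[\S\S4, 5, 11]{Milnor}.

\begin{Theorem}\label{sphere}
Let $f,r,\de$ be as in Theorem \ref{tube}. Then $f/|f|:S_r\setminus K\to S^1$ is a locally trivial fibration, and it is equivalent to the tubular one. Precisely, there are diffeomorphisms
\[
\partial E(r,\de)^*\cong S_r\cap\{|f|\ge\de\},\qquad
\partial E(r,\de)^*\setminus S_r\cong S_r\setminus K
\]
which preserve $f/|f|$.
\end{Theorem}

\begin{proof}
There are smooth vector fields $X,Y$ on $B\setminus V$ with
\[
df(X)=f,\quad \Re(X,\bfz)>\frac{\|\bfz\|^2}{2C},\qquad
df(Y)=if,\quad \|Y\|<2C\|\bfz\|.
\]
At one point such vectors are given by \eqref{outward} and by Lemma \ref{key}\,(1), since $|f|\le N$. They extend to local solutions because $f$ is a submersion and the inequalities are strict. The conditions are convex, so a partition of unity patches the local solutions.

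Put $Z=Y-sX$, where $s=\Re(Y,\bfz)/\Re(X,\bfz)$. Then $Z$ is tangent to $S_r$, and
\[
df(Z)=(i-s)f,\qquad s\in\BR,\quad |s|<4C^2 .
\]
Along a trajectory of $Z$ the derivative of $\log|f|$ is bounded, so the trajectory cannot approach $K$ in finite time. Hence $Z$ is complete on $S_r\setminus K$. Its flow increases $\arg f$ at unit speed, and therefore trivializes $f/|f|$ over every proper arc of $S^1$.

The flow of $X$ multiplies $f$ by $e^t$ and strictly increases $\|\bfz\|$. The set $B_r\cap\{|f|\ge\de\}$ is compact. So the forward trajectory of a point of $\partial E(r,\de)^*$ meets $S_r$, exactly once and transversely. Likewise the backward trajectory of $\bfz\in S_r\cap\{|f|\ge\de\}$ reaches $\partial E(r,\de)^*$ after time $\log(|f(\bfz)|/\de)$. This gives the first diffeomorphism. It carries $\partial E(r,\de)^*\setminus S_r$ onto $S_r\cap\{|f|>\de\}$.

Finally, since $\Omega$ is open, there is $\de'>\de$ such that $f$ is a proper submersion from $T=S_r\cap\{0<|f|<\de'\}$ to $\{0<|\eta|<\de'\}$. Lifting the radial vector field identifies $T$ with $(S_r\cap\{|f|=\de\})\times(0,\de')$, where $|f|$ is the second coordinate and $f/|f|$ depends only on the first. A diffeomorphism $(\de,\de')\to(0,\de')$ which is the identity near $\de'$ now stretches $S_r\cap\{|f|>\de\}$ onto $S_r\setminus K$ and preserves $f/|f|$.
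\end{proof}

\section{$a_f$-condition and boundary stability}
In this section $f$ is strongly non-degenerate and, except in the last example, locally tame. Put $\rho_0=\min\{r_0,r_{nc}\}$. We now use Lemma \ref{key}\,(1) at the other tame points.

\subsection{Thom's $a_f$-condition}
Oka's canonical stratification $\mathcal S_{can}$ consists of the sets $V\cap\BC^{*I}$ and $\BC^{*I}\setminus V$ for $I\in\Inv$, and the sets $\BC^{*I}$ for $I\in\Iv$. They are smooth in $B$ by Corollary \ref{smooth}. The next result is Theorem 20 of \cite{OkaAf}. There the gradients of $\Re f$ and $\Im f$ are expanded along an arc, and one of them is modified repeatedly until their limits are independent. We construct tangent vectors to the fibers directly from an estimate. Deriving the $a_f$-condition from an estimate for the differential is a classical approach; see \cite{HL,Massey}.

\begin{Theorem}\label{af}
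A strongly non-degenerate, locally tame mixed function $f$ satisfies the $a_f$-condition for $\mathcal S_{can}$ in $B_{\rho_0}$. That is, let $\bfa\in V\cap B_{\rho_0}$ lie in the stratum $M$, and let $\bfz_k\to\bfa$ with $\bfz_k\notin V$ and $\ker df_{\bfz_k}\to\tau$. Then $T_{\bfa}M\subset\tau$.
\end{Theorem}

\begin{proof}
Let $\bfa\in\BC^{*I}$. If $I\in\Inv$, then $f$ is a submersion at $\bfa$ by Corollary \ref{smooth}, and $\tau=\ker df_{\bfa}\supset T_{\bfa}M$.

If $I\in\Iv$, then $\bfa$ is a tame point and $T_{\bfa}M=\BC^I$. Let $\bfv\in\BC^I$. For $\bfz$ near $\bfa$ the coordinates $z_j$, $j\in I$, are bounded away from zero, so \eqref{upper} gives $|df_{\bfz}(\bfv)|\le C_1N(\bfz)\|\bfv\|$ with a constant $C_1$. By Lemma \ref{key}\,(1) at $\bfa$, we have $df_{\bfz}(\bfv)=df_{\bfz}(\bfw\bfz)$ for some $\bfw\in\BC^{I^c}$ with $\|\bfw\|\le C_2\|\bfv\|$, where $C_2$ is another constant. Thus
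\begin{equation}\label{lift}
\bfv-\bfw\bfz\in\ker df_{\bfz},\qquad \|\bfw\bfz\|\le C_2\|\bfv\|\,\|\bfz_{I^c}\|.
\end{equation}
As $\bfz_{I^c}\to\bfo$ when $\bfz\to\bfa$, we obtain $\bfv\in\tau$.
\end{proof}

\begin{Remark}
The definition of the $a_f$-condition in \cite{OkaAf} presupposes a Whitney stratification. Eyral and Oka \cite{EO} treat Whitney regularity, for families, by means of arcs. It also follows from \eqref{lift}.

Let $\bfa\in B_{\rho_0}\cap\BC^{*I}$. If $I\in\Inv$, then the $z_j$, $j\notin I$, together with $f$ when $f(\bfa)=0$, are part of a local coordinate system. In these coordinates all strata near $\bfa$ are open subsets of linear subspaces, and regularity is clear. If $I\in\Iv$, the stratum $M'$ through a nearby point $\bfz\in\BC^{*J}$ has tangent space $\BC^J$ or $\BC^J\cap\ker df_{\bfz}$. Both contain the vector $\bfv-\bfw\bfz$ of \eqref{lift}. Hence
\[
\operatorname{dist}(\bfv,T_{\bfz}M')\le C_2\|\bfv\|\,\|\bfz-\bfy\|\qquad(\bfv,\bfy\in\BC^I).
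\]
This is Verdier's condition $(w)$, which implies Whitney's condition $(b)$ for subanalytic strata \cite{Verdier}.
\end{Remark}

\begin{Remark}
In \cite{OkaAf}, $r_0$ is any radius within which the nearby fibers are smooth and the sets $V\cap\BC^{*J}$, $J\in\Inv$, are free of critical points of $f|_{\BC^J}$ and transverse to the spheres. Our $r_0$ is one such radius, and the proof of Theorem \ref{af} works for all of them. For locally tame $f$, Lemma \ref{HL} and Theorem \ref{tube} then hold up to the corresponding $\rho_0$ as well, because $\tau$ contains $T_{\bfa}M$, which is not tangent to the sphere.
\end{Remark}

\subsection{Boundary stability}
The same estimate gives the stable boundary property (Lemma 14 of \cite{OkaAf}).

\begin{Proposition}\label{boundary}
For every $\theta$, each $\bfa\in V\cap B_{\rho_0}$ lies in the closure of $\{\bfz\notin V\mid\arg f(\bfz)=\theta\}$.
\end{Proposition}

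\begin{proof}
This is clear if $f$ is a submersion at $\bfa$. Otherwise $\bfa$ is a tame point. By Lemma \ref{key}\,(1) and patching, there is a smooth vector field $Y$, defined off $V$ near $\bfa$, with $df(Y)=if$ and $\|Y\|<C'\|\bfz-\bfa\|$ for a constant $C'$. Along its trajectories $|f|$ is constant and $\|\bfz(t)-\bfa\|\le e^{C't}\|\bfz(0)-\bfa\|$. Since $V$ is nowhere dense, we can take $\bfz(0)\notin V$ arbitrarily close to $\bfa$. The trajectory then exists for $0\le t\le2\pi$ and stays arbitrarily close to $\bfa$, and $\arg f$ takes every value on it.
\end{proof}

\subsection{Functions which are not locally tame}
For Tib\u ar's polynomial $z_1|z_2|^2$, the conclusions of Theorem \ref{af} and Proposition \ref{boundary} both fail \cite[\S3.3]{OkaAf}. So local tameness cannot be omitted from these two statements. That polynomial is polar weighted homogeneous, and in that class Milnor fibrations were already known to exist without the $a_f$-condition \cite{ACT,PT}. Theorems \ref{tube} and \ref{sphere} require no such symmetry.

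\begin{Example}
Let $f=z_1|z_2|^2+\bar z_1|z_2|^4$. The only compact face is the vertex $(1,2)$. Its face function $z_1|z_2|^2$ is a submersion on $\BC^{*2}$, so $f$ is strongly non-degenerate. The weight $(0,1)$ has the same face function, which has rank one in the variable $z_2$. So $f$ is not locally tame. The two monomials have opposite polar degrees for every weight, so $f$ is not polar weighted homogeneous either. By Theorems \ref{tube} and \ref{sphere}, it has both Milnor fibrations, and they are equivalent.
\end{Example}

\begin{Remark}
At the origin, Lemma \ref{key}\,(1) is a mixed analogue of a classical property of Newton non-degenerate functions: $\sum|z_j\,\partial f/\partial z_j|$ dominates the monomials of $\Ga_+(f)$ (Kouchnirenko \cite{Ko}, Yoshinaga \cite{Yo}). We are not aware of an earlier use of it together with Euler's identity as in Lemmas \ref{key}\,(2) and \ref{HL}, or of an earlier proof of Theorems \ref{tube} and \ref{sphere} under strong non-degeneracy alone.
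\end{Remark}

\end{document}
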